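# On wild fibres and effective Iitaka fibrations in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a smooth projective variety of Kodaira dimension $1$ over an algebraically closed field of characteristic $p>0$. We prove, in two cases, that a pluricanonical system whose degree depends only on $p$ and $\dim X$ defines the Iitaka fibration. In the first case $X$ is a threefold, $p>5$, and the general fibre is normal; this covers all non-uniruled threefolds. In the second the generic fibre is a torsor under an abelian variety of dimension $g$, and $p>2g+1$. Wild fibres make the denominators in the canonical bundle formula unbounded, and we show that a large denominator forces a large coefficient.

## Introduction

The subject of this paper is the effectivity of the Iitaka fibration in positive characteristic. Throughout, $k$ is an algebraically closed field of characteristic $p>0$. Let $X$ be a smooth projective $k$-variety of Kodaira dimension $1$. The ratios of pluricanonical forms generate a subfield of $k(X)$, whose algebraic closure in $k(X)$ is the function field $K$ of a smooth projective curve $C$. We say that $|mK_X|$ *defines the Iitaka fibration* if the ratios of its sections generate $K$. The *Iitaka volume* of $X$ is $\limsup h^0(X,mK_X)/m$.

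The effective Iitaka fibration conjecture of Hacon and McKernan ([HM]; see also [BZ]) predicts that $m$ can be chosen independently of $X$ in each dimension. In characteristic $0$, Fujino and Mori [FM] proved it for threefolds of Kodaira dimension $1$, and a proof of the whole conjecture has recently been announced in [OAI]. In characteristic $p$, Katsura and Ueno [KU] showed that every $m\ge14$ works for elliptic surfaces. To our knowledge, no such bound was known for threefolds of Kodaira dimension $1$.

Suppose that $\dim X=3$, and let $F$ be the minimal regular projective $K$-surface with function field $k(X)$. It is geometrically normal if the general fibre of the Iitaka fibration is normal. It is also geometrically normal whenever $X$ is not uniruled ([Ta18]). Our first main result is the following.

**Theorem A** (see § 4.2). *For each $p>5$ there is an integer $m>0$ with the following property. Let $X$ be a smooth projective threefold of Kodaira dimension $1$ in characteristic $p$. Assume that $X$ is not uniruled or, more generally, that $F$ is geometrically normal. Then $|m'K_X|$ defines the Iitaka fibration for every positive multiple $m'$ of $m$. Moreover, the Iitaka volumes of these threefolds satisfy the descending chain condition.*

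For abelian fibres there is no restriction on the dimension.

**Theorem B** (see § 4.2). *Let $g\geq1$ and $p>2g+1$. The same conclusions hold, with $m=m(g,p)$, for the smooth projective varieties $X$ of Kodaira dimension $1$ such that $k(X)$ is the function field of a torsor under a $g$-dimensional abelian $K$-variety.*

Let us recall the method of [FM]. The pluricanonical forms on $X$ are the sections of the multiples of a $\mathbb Q$-divisor on $C$, the sum of $K_C$, a discriminant part and a moduli part. Hodge theory shows that the moduli part has non-negative degree and bounded denominators, and the rest is a numerical argument. In characteristic $p$, Benozzo [Be] proved the first property for threefolds with log canonical general fibres. The second property is false, because wild multiple fibres produce arbitrarily large powers of $p$ as denominators (Remark 2.4.3).

We replace it by a local statement. To a torsor $\xi$ under a semistable abelian variety over $k((t))$ we attach a number $w(\xi)\ge0$, its contribution to the moduli part.

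**Theorem C** (see 2.3.1 and 2.4.1). *The denominator of $w(\xi)$ is bounded in terms of $p$, the dimension $g$, and an upper bound for $w(\xi)$. In the case of good reduction, $w(\xi)\ge(1+1/g)\,w(p\xi)$.*

For elliptic curves the first assertion follows from Raynaud's formula for the dualizing sheaf, proved in [BT], Proposition 2.3.2. The second is an analogue of Hyodo's inequality for the differents in a cyclic extension of degree $p^2$ ([Hy]). The dependence of $m$ on $p$ is already present in Theorem C, and we do not know how to remove it. We do not treat geometrically non-normal fibres, nor Kodaira dimension $2$.

The first section recalls the canonical bundle formula in terms of valuations. Theorem C is proved in the second section. The third section deals with fibrations in surfaces, where the general fibre need not be log canonical. In the last section we deduce Theorems A and B.

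## 1. Weights and the canonical bundle formula

In this section we fix notation. The weights below are those of [MN], up to normalization, and § 1.2 follows [FM].

### 1.1. The weight of a pluricanonical form

Let $\mathcal O_K$ be the local ring of a smooth $k$-curve at a closed point, or its completion. Let $K$ be its fraction field and $t$ a uniformizer. Let $F$ be a geometrically integral $K$-variety of dimension $n$, and $\eta\neq0$ a rational section of $\omega_F^{\otimes b}$.

A *divisorial valuation* $v$ on $F$ is given by a component $E$ of the special fibre of a normal $\mathcal O_K$-model $\mathcal X$ of $K(F)$. We normalize it by $v(t)=1$. Its value group is then $\frac1{N_v}\mathbb Z$, where $N_v$ is the multiplicity of $E$. Viewing $\eta$ as a rational section of $\omega_{\mathcal X/\mathcal O_K}^{\otimes b}$, put
$$a_v(\eta)=\frac{\operatorname{ord}_E\eta}{bN_v},\qquad \operatorname{wt}_v(\eta)=a_v(\eta)+\frac1{N_v}-1,\qquad \mu(F,\eta)=\inf_v\operatorname{wt}_v(\eta).\tag{1}$$

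The module of logarithmic differentials of $\mathcal O_v$ over $k$ is free of rank $n+1$. The number $b\operatorname{wt}_v(\eta)$ is the valuation of $\eta\otimes(dt/t)^{\otimes b}$ with respect to the $b$-th power of its determinant. Logarithmic forms pull back to logarithmic forms, and in a tamely ramified extension a basis pulls back to a basis. This gives the following standard facts.

* **(W1)** The weight can be computed in the completion of $K(F)$ at $v$. The number $\mu(F,\eta)$ does not change when $K$ is completed.
* **(W2)** If $K'/K$ is tamely ramified of index $e$, then $\mu(F_{K'},\eta)=e\,\mu(F,\eta)$. If $\widetilde F\to F$ is a Galois cover of degree prime to $p$ by a geometrically integral variety, then $\mu(\widetilde F,\eta)=\mu(F,\eta)$.
* **(W3)** Let $\mathcal X$ be a proper normal model with reduced special fibre $Z$, such that $(\mathcal X,Z)$ is log canonical. Suppose that $\eta$ has no horizontal zeros or poles, and that all components of $Z$ have the same weight $\mu$. Then $\mu(F,\eta)=\mu$, because $N_v(\operatorname{wt}_v(\eta)-\mu)$ is the log discrepancy of $v$.

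### 1.2. The canonical bundle formula

Now let $C$ be a smooth projective curve of genus $g_C$, and $K=k(C)$. Let $F$ be a regular, projective, geometrically integral $K$-variety such that $\omega_F$ has finite order $b$, and let $\eta$ generate $\omega_F^{\otimes b}$. For $x\in C$, let $\mu_x$ be the number $\mu(F,\eta)$ computed at $x$. It will be finite in all the cases that we consider. Put
$$\beta_x=\inf_{v\mid x}a_v(\eta),\qquad \gamma_x=\mu_x+1-\beta_x,\qquad D=K_C+\sum_x\beta_x\,x.$$
Let $N_x$ be the least multiplicity of a valuation which attains $\beta_x$, with $N_x=\infty$ if there is none. The variety $F$ spreads out to a regular model with reduced fibres over an open subset of $C$. Hence $\beta_x=0$ and $N_x=1$ for almost all $x$.

**Lemma 1.2.1.** *(i) If $X$ is a smooth projective variety with function field $K(F)$, then $H^0(X,mK_X)=H^0(C,\lfloor mD\rfloor)$ for every positive multiple $m$ of $b$.*

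*(ii) We have $0\le\gamma_x\le1/N_x$. If $N_x$ is finite, then $bN_x\beta_x\in\mathbb Z$.*

*(iii) If $b\mid r$ and $r\mu_x\in\mathbb Z$, then $r\gamma_x=u/N_x$ for an integer $u$ with $0\le u\le r$.*

*Proof.* A pluricanonical form is regular on $X$ if and only if it is regular along every divisor over $X$. Since $F$ is regular, the horizontal divisors impose exactly that the form be $\alpha\otimes\eta^{m/b}$, with $\alpha$ a rational section of $\omega_C^{\otimes m}$. A valuation $v$ above $x$ imposes $\operatorname{ord}_x\alpha+ma_v(\eta)\ge0$. This proves (i).

By (1) we have $\gamma_x\ge0$, and $a_v(\eta)\ge\mu_x+1-1/N_v$ for all $v$. If $\gamma_x>0$, the valuations with $a_v(\eta)<\beta_x+\gamma_x/2$ therefore have bounded multiplicity. Their values $a_v(\eta)$ form a discrete set, so $\beta_x$ is attained. Assertion (ii) follows, and it implies (iii). ∎

## 2. Torsors under abelian varieties

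In this section, except in Corollary 2.4.2, we take $\mathcal O=k[[t]]$ and $K=k((t))$. Let $A$ be an abelian $K$-variety of dimension $g$ with semistable reduction, and $F$ a torsor with class $\xi\in H^1(K,A)$. A generator of the invariant $g$-forms on the Néron model of $A$ induces a generator $\eta$ of $\omega_F$. We put
$$w(\xi)=\mu(F,\eta).$$
Until § 2.4 we assume that $A$ extends to an abelian scheme $\mathcal A$ over $\mathcal O$.

### 2.1. Homogeneous models and traces

A *homogeneous model* of $F$ is a regular projective model $\mathcal Y$ to which the action extends, such that $\mathcal A_k$ acts transitively on the reduced special fibre $Y_0$. These models are known (cf. [LLR], § 8), but we recall their construction.

**Lemma 2.1.1.** *Let $\varphi\colon\mathcal A\to\mathcal A'$ be an isogeny, $F'=\varphi_*F$, and $\mathcal Y'$ a homogeneous model of $F'$. Then the normalization $\mathcal Y$ of $\mathcal Y'$ in $F$ is a homogeneous model of $F$. Consequently, homogeneous models exist. The weight of $\eta$ along $Y_0$ is $w(\xi)$, and if $n\xi=0$ then $n^{2g}w(\xi)\in\mathbb Z$.*

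*Proof.* The action extends to $\mathcal Y$ because $\mathcal A\times_{\mathcal O}\mathcal Y$ is normal. Each orbit in $Y_0$ is closed and maps onto $Y_0'$, so it is an irreducible component. As $Y_0$ is connected, it is a single orbit, and in particular it is smooth. The group $\mathcal A(\mathcal O)$ acts transitively on the closed points of $\mathcal Y$, and $\mathcal Y$ is regular at one of them. Hence $\mathcal Y$ is regular, and (W3) shows that $Y_0$ computes $w(\xi)$.

If $n\xi=0$, we may take $\varphi=[n]$ and $\mathcal Y'=\mathcal A$. The multiplicity of $Y_0$ then divides the degree $n^{2g}$. ∎

Keep this notation, and write $\varphi$ also for the finite flat map $\mathcal Y\to\mathcal Y'$. Let $v$ be the valuation of $Y_0$, let $N=N_v$, and let $H$ be the kernel of the isogeny. The translation invariant linear forms $\mathcal O(H)\to\mathcal O$ form a free module of rank one. A generator $\int$ of this module is a basis of the dual of $\mathcal O(H)$ as an $\mathcal O(H)$-module. Define
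$$T\colon K(F)\longrightarrow K(F'),\qquad (Ty)(P)=\int y(P+h)\,dh.$$
As $F\to F'$ is an $H$-torsor, $T$ is a basis of the $\varphi_*\mathcal O_F$-module $\mathcal Hom(\varphi_*\mathcal O_F,\mathcal O_{F'})$.

**Lemma 2.1.2.** *Put $d=w(\xi)-w(\varphi_*\xi)$.*

*(i) We have $d=\min_{y\ne0}\big(v(Ty)-v(y)\big)$.*

*(ii) We have $d\ge0$, with equality if $H$ is of multiplicative type. In particular $w(\xi)\ge0$.*

*(iii) The map $T$ induces a surjection $\varphi_*\mathcal O_{\mathcal Y}(dNY_0)\to\mathcal O_{\mathcal Y'}$.*

*Proof.* Let $\operatorname{Tr}\colon\varphi_*\omega_{\mathcal Y/\mathcal O}\to\omega_{\mathcal Y'/\mathcal O}$ be the trace of duality theory. By (1), a $g$-form has positive weight at $v$ exactly when it lies in $t\omega_{\mathcal Y/\mathcal O}$ at the generic point of $Y_0$, and similarly on $\mathcal Y'$. By duality, a form $\theta$ thus has weight $\ge0$ if and only if $\operatorname{Tr}(y\theta)$ has positive weight for all $y$ with $v(y)>0$.

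Since we may rescale $y$ by elements of $K(F')$, the last condition is equivalent to $\operatorname{wt}(\operatorname{Tr}(y\theta))\ge v(y)$ for all $y$. Applying this to the multiples of $\theta$, we obtain
$$\operatorname{wt}(\theta)=\min_{y\neq0}\big(\operatorname{wt}(\operatorname{Tr}(y\theta))-v(y)\big).$$

Let $\eta'$ be the chosen form on $F'$. The map $y\mapsto\operatorname{Tr}(y\eta)/\eta'$ is another basis of $\mathcal Hom(\varphi_*\mathcal O_F,\mathcal O_{F'})$, so it equals $cT$ with $c\in K^*$. The constant $c$ can be computed over $\overline K$, so it is the same as for the trivial torsor. In that case both maps are bases over $\mathcal A$, whence $c\in\mathcal O^*$. This proves (i).

The action preserves the sheaves $\mathcal O_{\mathcal Y}(iY_0)$, so $v(Ty)\ge v(y)$. If $H$ is of multiplicative type, then $T(1)=\int1$ is a unit. Finally $w(0)=0$, and every class is killed by some $[n]$. This proves (ii).

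By (i), the image in (iii) is an ideal sheaf. It is the unit ideal on $F'$ and at the generic point of $Y_0'$. It is stable under $\mathcal A(\mathcal O)$, so it is the unit ideal everywhere. ∎

### 2.2. Torsors of weight zero

**Proposition 2.2.1.** *If $w(\xi)=0$, then $\xi$ is killed by an isogeny whose kernel is of multiplicative type over $\mathcal O$.*

*Proof.* Let $n\xi=0$, and let $H_0$ be the largest subgroup of multiplicative type of $\mathcal A[n]$. We must show that the image of $\xi$ under $\mathcal A\to\mathcal A/H_0$ is zero. This image has weight zero by Lemma 2.1.2. So we may assume that $\xi$ is killed by an isogeny $\varphi$ with $H_k$ unipotent, and we must prove that $\xi=0$.

Take $\mathcal Y'=\mathcal A'$. Then $T\colon\varphi_*\mathcal O_{\mathcal Y}\to\mathcal O_{\mathcal A'}$ is surjective by Lemma 2.1.2 (iii). Let $P\in Y_0(k)$, and let $S$ be its scheme-theoretic stabilizer in $\mathcal A_k$. It is contained in $H_k$.

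Suppose that $S\ne0$. The group algebra of $H_k$ is free over that of $S$, so the integral of $H_k$ is a multiple of the integral of $S$. The latter lies in the augmentation ideal, because the group algebra of $S$ is local of dimension $>1$. Hence $\int$ vanishes on the $S$-invariant functions on $H_k$. This gives $(Ty)(P)=0$ for every local section $y$ of $\varphi_*\mathcal O_{\mathcal Y}$, contradicting surjectivity.

Thus $S=0$, and $Y_0\to\mathcal A'_k$ has degree $\deg\varphi$. It follows that $N=1$. Then $\mathcal Y$ is smooth over $\mathcal O$ and has a section. ∎

**Corollary 2.2.2.** *If $w(p^j\xi)=0$, then $p^{2gj}w(\xi)\in\mathbb Z$.*

*Proof.* Choose an isogeny $\varphi$ as in Proposition 2.2.1 which kills $p^j\xi$. Then $w(\xi)=w(\varphi_*\xi)$ by Lemma 2.1.2, and $p^j\varphi_*\xi=0$. Now apply Lemma 2.1.1. ∎

### 2.3. Multiplication by $p$

**Proposition 2.3.1.** *If $g\geq1$, then $w(\xi)\ge(1+1/g)\,w(p\xi)$.*

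*Proof.* Factor $[p]$ as the relative Frobenius followed by the Verschiebung $V\colon\mathcal A^{(p)}\to\mathcal A$. Let $\xi_1$ be the image of $\xi$ under Frobenius, and $\xi_2=V_*\xi_1=p\xi$. Put $d=w(\xi_1)-w(\xi_2)$. Since $w(\xi)\ge w(\xi_1)$, it suffices to prove
$$w(\xi_2)\le gd.\tag{2}$$

Let $H=\ker V$. Let $F_1\to F_2$ be the corresponding $H$-torsor, and $\mathcal Y_1\to\mathcal Y_2$ its extension to homogeneous models. The dual of $V$ is a Frobenius morphism, so $V^*$ vanishes on $\operatorname{Ext}^1(\mathcal A,\mathbb G_a)=H^1(\mathcal A,\mathcal O_{\mathcal A})$. Pushing out the torsor $V$ therefore gives an isomorphism
$$\operatorname{Hom}(H,\mathbb G_a)\xrightarrow{\ \sim\ }H^1(\mathcal A,\mathcal O_{\mathcal A}).$$
Let $\chi_1,\dots,\chi_g$ be an $\mathcal O$-basis of the left-hand side, and let $c_l\in H^1(F_2,\mathcal O_{F_2})$ be the push-out of $F_1\to F_2$ along $\chi_l$. For the pairing of Serre duality on $F_2$ we have
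$$\langle c_1\cup\dots\cup c_g,\ \eta\rangle\in\mathcal O^*.\tag{3}$$
Indeed, this number can be computed over $\overline K$, where $F_1\to F_2$ becomes $V$. There the cup product is a generator of $H^g(\mathcal A,\mathcal O_{\mathcal A})$.

By Lemma 2.1.2 (iii), we can cover $\mathcal Y_2$ by affine open sets $U_i$ above which there are sections $y_i$ of $\mathcal O_{\mathcal Y_1}[1/t]$ with $Ty_i=1$ and $v(y_i)\ge-d$. Put
$$s_{l,i}(P)=\int\chi_l(h)\,y_i(P+h)\,dh.$$
Then $v(s_{l,i})\ge-d$, and the invariance of $\int$ gives $s_{l,i}(P+h)=s_{l,i}(P)-\chi_l(h)$. So the differences $s_{l,i}-s_{l,j}$ descend to $F_2$ and form a Čech cocycle representing $\pm c_l$. Consequently $c_1\cup\dots\cup c_g$ is represented by a cocycle $u$ whose entries have valuation $\ge-gd$.

If (2) failed, the entries of $u\eta$ would have positive weight. Then $t^{-1}u\eta$ would be a cocycle with values in $\omega_{\mathcal Y_2/\mathcal O}$, and its trace would lie in $\mathcal O$. This contradicts (3). ∎

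### 2.4. Semistable reduction

**Theorem 2.4.1.** *Given $g$, $p$ and $W>0$, there is an integer $R>0$ with the following property. If $A$ is semistable of dimension $\le g$ and $\xi\in H^1(K,A)$, then $w(\xi)\ge0$. If moreover $w(\xi)\le W$, then $Rw(\xi)\in\mathbb Z$.*

*Proof.* The prime-to-$p$ part of $\xi$ dies over a tame extension, since wild inertia is a pro-$p$ group. By (W2), we may therefore replace $\xi$ by its $p$-primary part.

Suppose first that $A$ has good reduction, and let $j\ge0$ be minimal with $w(p^j\xi)=0$. If $j\ge1$, Corollary 2.2.2 gives $w(p^{j-1}\xi)\ge p^{-2g}$. By Proposition 2.3.1,
$$W\ge w(\xi)\ge(1+1/g)^{j-1}p^{-2g}.$$
Thus $j$ is bounded, and we conclude by Corollary 2.2.2.

In general, consider the Raynaud uniformization $A^{\rm an}=G^{\rm an}/\Lambda$ ([BL]). Here $G$ is an extension of an abelian variety $B$ with good reduction by a split torus of rank $r\le g$, and $\Lambda\cong\mathbb Z^r$. The image of $\xi$ in
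$$H^2(K,\Lambda)=\operatorname{Hom}(\operatorname{Gal}_K,\Lambda\otimes\mathbb Q/\mathbb Z)$$
defines an abelian extension $K'/K$. Let $\Gamma$ be its Galois group and $p^a$ the exponent of $\Gamma$, so that $|\Gamma|$ divides $p^{ga}$.

The class $\xi$ dies over the completion of $K(F)$ at any divisorial valuation. Hence each such completion contains $K'$. If $t'$ is a uniformizer of $K'$, then (W1) gives
$$w(\xi)=\delta+\frac{w(\xi_{K'})}{|\Gamma|},\qquad\text{where }\ \delta=v\Big(\frac{dt/t}{dt'/t'}\Big)=\int_0^\infty\Big(1-\frac1{|\Gamma^u|}\Big)du.\tag{4}$$
The last equality is the usual formula for the different ([Se], IV). The upper ramification filtration has at least $a$ positive jumps, and they are integers by the Hasse–Arf theorem. So $\delta\ge a/2$. Moreover $|\Gamma|\delta\in\mathbb Z$.

Over $K'$ the class $\xi$ lifts to a $G$-torsor $\widetilde F$. Let $F_B$ be the induced $B$-torsor and $\xi_B$ its class. The covering $\widetilde F^{\rm an}\to F_{K'}^{\rm an}$ preserves completed residue fields and invariant forms. The divisorial valuations are the points whose completed residue field is discretely valued, with residue field of transcendence degree $\dim A$. By (W1), it follows that $w(\xi_{K'})=\mu(\widetilde F,\eta)$.

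Now $K'(\widetilde F)=K'(F_B)(x_1,\dots,x_r)$, and up to a unit of $\mathcal O_{K'}$ we have
$$\eta=\eta_B\wedge\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_r}{x_r}.$$
The weight of $\eta$ at a divisorial valuation is thus at least the weight of $\eta_B$ at its restriction, with equality for Gauss extensions. Therefore $w(\xi_{K'})=w(\xi_B)\ge0$.

By (4), $w(\xi)\ge0$. If $w(\xi)\le W$, then $a\le2W$ and $w(\xi_B)\le|\Gamma|W$. The case of good reduction bounds the denominator of $w(\xi_B)$, and (4) then bounds that of $w(\xi)$. ∎

**Corollary 2.4.2.** *In the situation of § 1.2, let $F$ be a torsor under an abelian variety $A$ of dimension $g$, with $p>2g+1$. Then*
$$\deg D\ge2g_C-2+\sum_x(1-1/N_x).$$
*Given $V>0$, there is an integer $r=r(g,p,V)>0$ such that $r\mu_x\in\mathbb Z$ for all $x$ whenever $\deg D\le V$.*

*Proof.* At each $x$, the variety $A$ becomes semistable over an extension of the completion whose degree $e_x$ is bounded in terms of $g$. This extension can be taken tame because $p>2g+1$ ([SGA7], IX, §§ 3–4). By (W2), $\mu_x=\lambda_x+w_x$. Here $e_x\lambda_x\in\mathbb Z$ is the order of $\eta$ relative to a Néron form over this extension, and $e_xw_x\geq0$ is the invariant $w$ of the torsor over it.

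Up to a positive factor, $\sum\lambda_x$ is the degree of the Hodge bundle on a cover of $C$ over which $A$ is semistable. It is non-negative by [FC], V.2.2. By Lemma 1.2.1 (ii),
$$\deg D\ge2g_C-2+\sum_xw_x+\sum_x(1-1/N_x).$$
In particular $w_x\le V+2$ if $\deg D\le V$, and Theorem 2.4.1 applies. ∎

**Remark 2.4.3.** The upper bound in Theorem 2.4.1 is necessary. Let $L/K$ be cyclic of degree $p^n$, and embed its Galois group $\Gamma$ in a constant ordinary elliptic curve $\mathcal A$. Then $(\operatorname{Spec}\mathcal O_L\times\mathcal A)/\Gamma$ is a homogeneous model, and $w(\xi)$ is the integral in (4). The first ramification jump is prime to $p$, so the denominator of $w(\xi)$ is $p^n$.

## 3. Fibrations in surfaces

In this section $p>5$, and $F$ is a geometrically normal surface as in § 1.2.

We shall use two kinds of models. Take a smooth projective model of $K(F)$ over $C$ whose fibre at a given point $x$ has simple normal crossings support ([CP]). Let the boundary $Z$ be either zero or the reduced fibre at $x$. In both cases $Z$ is numerically equivalent over $C$ to a klt boundary, so there is a terminating minimal model program over $C$ ([BW], Theorem 1.6).

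Its outcome is a $\mathbb Q$-factorial dlt pair $(X,Z)$, terminal if $Z=0$, with a morphism $f\colon X\to C$ whose generic fibre is the minimal surface $F$. Via $\eta$, the divisor $K_X+Z$ is vertical. It is nef over $C$, so it is a pull-back by Zariski's lemma. Thus:

* **(M1)** If $Z=0$, then $K_X\sim_{\mathbb Q}f^*D$.
* **(M2)** If $Z=(X_x)_{\rm red}$, then $b(K_X+Z)\sim b(\mu_x+1)X_x$ near $X_x$, by (W3).

### 3.1. Study of the general fibre

A general fibre $S$ of $f$ is a normal surface in a smooth threefold, with $K_S\equiv0$ and $\chi(\mathcal O_S)=\chi(\mathcal O_F)$. The study of such surfaces through their rulings goes back to [Um]. The assertion $b\mid12$ below is also in [CWZ], Proposition 4.2.

**Lemma 3.1.1.** *The points of $S$ have multiplicity at most $6$. Either $\chi(\mathcal O_F)\in\{1,2\}$, or $F$ is geometrically a smooth abelian or bielliptic surface. In all cases $b\mid12$.*

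*Proof.* By duality, $\chi(\mathcal O_S)\le2$. Let $\pi\colon Y\to S$ be the minimal resolution, and write $K_Y+E=\pi^*K_S$ with $E\ge0$ integral. If $E=0$, then $S$ has only rational double points, and the first two assertions follow from the classification of surfaces.

Suppose that $E\ne0$. Then $Y$ is birationally ruled over a curve of some genus $q$. Put $I_0=\pi_*\mathcal O_Y(-E)$. By duality its colength $\ell$ is the length of $R^1\pi_*\mathcal O_Y$, so that
$$\chi(\mathcal O_S)=1-q+\ell.$$

If $q\ge1$, then $E$ has degree $2$ on the ruling. So it has a horizontal component $\sigma$, with coefficient $1$ or $2$ and with $p_a(\sigma)\ge q$. Put $I_1=\pi_*\mathcal O_Y(\sigma-E)$. Since $R^1\pi_*\omega_Y=0$ ([Ko], 10.4), we have $I_1/I_0\cong H^0(\sigma,\omega_\sigma)$. In particular $\ell\ge q$.

Let $\mathfrak m$ be the maximal ideal at $\pi(\sigma)$. If the coefficient is $1$, then $I_1\cap\mathfrak m\subset I_0$, so $q\le1$. If it is $2$, then $I_1\subset\mathfrak m$ and $I_1\cap\mathfrak m^2\subset I_0$, so $q\le\dim\mathfrak m/\mathfrak m^2\le3$. In every case, including $q=0$, we get $\chi(\mathcal O_S)\ge1$ and $\ell\le4$.

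Consider now a point of multiplicity $e\geq3$, with maximal ideal $\mathfrak m$. Let $G$ be an exceptional divisor of its normalized blow-up. By adjunction, the discrepancy of $G$ is at most $-(e-2)\operatorname{ord}_G\mathfrak m$. So the elements of $I_0$ have order at least $(e-2)\operatorname{ord}_G\mathfrak m$ along $G$. If $u\in\mathfrak m$ has minimal order, then $1,u,\dots,u^{e-3}$ are linearly independent modulo $I_0$. Hence $e\le\ell+2\le6$.

Finally, if $\chi(\mathcal O_F)\ge1$, Riemann–Roch gives a non-zero section of $-K_F$ or of $2K_F$, so $b\mid2$. For abelian and bielliptic surfaces, $b\mid12$. ∎

### 3.2. The denominators when $\chi\neq0$

**Proposition 3.2.1.** *There is an integer $r>0$, independent of $C$, $F$ and $x$, such that $r\mu_x\in\mathbb Z$ whenever $\chi(\mathcal O_F)\in\{1,2\}$.*

We first need a lemma on surface pairs. Explicit bounds are known for $p>42$ ([Idx]). We include a proof, following the theory of complements [Pr], in order to cover all $p>5$. *Standard* coefficients are those of the form $1-1/a$ with $a\in\mathbb Z_{\geq1}\cup\{\infty\}$.

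**Lemma 3.2.2.** *There is an integer $n>0$ such that $n(K_Y+B)$ is Cartier for every projective dlt surface pair $(Y,B)$ with standard coefficients and $K_Y+B\equiv0$.*

*Proof.* We use two results of Alexeev, valid in every characteristic.

1. If the coefficients of the projective log canonical surface pairs with $K_Y+B\equiv0$ are taken in a set satisfying the descending chain condition, then they lie in a finite subset (see [Bi], Proposition 11.7).
2. For fixed $\epsilon>0$, the projective surfaces carrying an $\epsilon$-klt boundary $B\ne0$ with $K_Y+B\equiv0$ are bounded ([Al], Theorem 6.9).

Suppose that $(Y,B)$ is klt. Then it is $\epsilon$-klt for a fixed $\epsilon$. Otherwise we could find divisors whose log discrepancies decrease strictly to $0$, and extracting them would contradict (1). Let $\widetilde B$ be the crepant boundary on the minimal resolution $\widetilde Y$. If $\widetilde B=0$, then $B=0$ and $K_Y$ is Cartier. If not, the Picard number of $\widetilde Y$ is bounded by (2), and the exceptional curves have self-intersection $\ge-2/\epsilon$. The singularities of $Y$ are rational, so their local class groups have bounded order. The coefficients of $B$ lie in a finite set, and the klt case follows.

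Suppose next that $\lfloor B\rfloor\ne0$. For small $\delta>0$, run the $(K_Y+B-\delta\lfloor B\rfloor)$-minimal model program. It ends with a crepant pair $(Y',B')$ and a Mori fibration $h\colon Y'\to T$ for which $\lfloor B'\rfloor$ is relatively ample. It suffices to prove that $24(K_{Y'}+B')$ is Cartier. We shall use the fact that a boundary $\Delta$ with standard coefficients on a smooth projective curve, with $\deg(K+\Delta)=0$, has all its denominators in $\{1,2,3,4,6\}$.

If $T$ is a curve, this fact applied to a general fibre gives $12(K_{Y'}+B')\sim h^*G$ for a $\mathbb Q$-divisor $G$. Let $\Gamma$ be the normalization of a horizontal component of $\lfloor B'\rfloor$. The different on $\Gamma$ has standard coefficients, so by adjunction the pull-back of $G$ to $\Gamma$ is integral. As $\deg(\Gamma/T)\le2$, the divisor $2G$ is integral.

If $T$ is a point, replace $(Y',B')$ by a dlt modification. Then $\Gamma=\lfloor B'\rfloor$ is the support of an effective ample divisor $H$. In particular $\Gamma$ is connected and meets every component of $B'$. At a point of $\Gamma$, either the pair has two normal crossing branches of coefficient $1$, or the different is $1-1/(aj)$. In the second case $j$ is the order of the local class group and $1-1/a$ is the coefficient of the other branch, with $a=1$ if there is none ([Ko], 3.36 and 3.45). Hence $L=12(K_{Y'}+B')$ is integral, and Cartier along $\Gamma$.

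The restriction of $L$ to $\Gamma$ is trivial. This is clear if $p_a(\Gamma)=0$, and otherwise it is $\omega_\Gamma^{\otimes12}$ with $\Gamma$ an elliptic curve or a cycle. The pair $(Y',B'-\delta H)$ is klt and log del Pezzo for small $\delta$, so Kawamata–Viehweg vanishing holds on $Y'$ ([ABL], Theorem 1.1). Applied with the boundary $\Gamma-\delta H$, it gives
$$H^1(Y',L-\Gamma)=H^1(Y',K_{Y'}+\Gamma-L)^\vee=0.$$
So $L$ has a non-zero section, and $L\sim0$. ∎

*Proof of 3.2.1.* Take $(X,Z)$ as in (M2), and $n$ as in Lemma 3.2.2 and divisible by $12$. We claim that $M=n(K_X+Z)$ is Cartier along $X_x$.

On a $\mathbb Q$-factorial klt threefold in characteristic $p>5$, all divisorial sheaves are Cohen–Macaulay ([ABL], Corollary 1.3). Let $Y$ be a component of $Z$. It is Cohen–Macaulay and regular in codimension one, hence normal. Adjunction gives a dlt pair $(Y,B)$ with standard coefficients and $K_Y+B\equiv0$.

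Since $nB$ is integral, $M$ is Cartier at the codimension one points of $Y$ ([Ko], 3.36). The sheaf $\mathcal O_X(M)/\mathcal O_X(M-Y)$ satisfies $S_2$, so it is the invertible sheaf $\mathcal O_Y(n(K_Y+B))$. Lift a local generator at $P\in Y$ to a section of $\mathcal O_X(M)$. Its divisor is $\mathbb Q$-Cartier and contains no curve of $Y$ through $P$, so it does not contain $P$. This proves the claim.

By (M2), the divisor $n\mu_xX_x$ is Cartier. If $N$ is the denominator of $n\mu_x$, then $X_x=NG$ for an effective Cartier divisor $G$. The line bundle $\mathcal O_G(G)$ is torsion. As in [ELW], we conclude that
$$\chi(\mathcal O_F)=\sum_{i=0}^{N-1}\chi(\mathcal O_G(-iG))=N\chi(\mathcal O_G).$$
Thus $N\mid2$, and $r=2n$ works. ∎

### 3.3. A lower bound for the degree

The next proof combines the Frobenius trace method of [Pa] with the canonical filtration of a Frobenius direct image (see [Su]). The filtration is what allows the general fibre not to be $F$-pure.

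**Proposition 3.3.1.** *If $g_C\ge1$, then $\deg D\ge(2g_C-2)/6$.*

*Proof.* Take $X$ as in (M1), and a general point $s\in C$. Let $q=p^e$ run through the powers of $p^2$, and put $a=(q-1)/6\in\mathbb Z$. Write $\mathrm{Fr}$ for the absolute Frobenius, and consider the trace maps
$$\phi_q\colon\mathrm{Fr}^e_*\mathcal L_q\longrightarrow\mathcal O_X,\qquad\mathcal L_q=\mathcal O_X((1-q)K_X-aX_s).$$
Let $h$ be an equation of $X_s$ at a closed point with maximal ideal $\mathfrak m$. By Lemma 3.1.1, $h^a$ has order at most $q-1$, so $h^a\notin\mathfrak m^{[q]}$. Therefore $\phi_q$ is surjective near $X_s$.

For an ample Cartier divisor $A$, put
$$\mathcal E=f_*\mathcal O_X(A),\qquad\mathcal E_q=f_*\mathcal O_X(qA+(1-q)K_X).$$
We have $\phi_{qp^2}=\phi_q\circ\mathrm{Fr}^e_*(\phi_{p^2}\otimes\mathcal L_q)$. Over $\mathcal O_{C,s}$ the sheaves $\mathcal L_q$ fall into finitely many isomorphism classes. By Serre vanishing, we can choose $A$ so that $R^1f_*(\ker\phi_{p^2}\otimes\mathcal L_q(qA))$ vanishes at $s$ for all $q\geq1$. By induction, the trace
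$$\mathrm{Fr}^e_*\big(\mathcal E_q(-as)\big)\longrightarrow\mathcal E\tag{5}$$
is then surjective at $s$ for all $q$. We may also assume that the section ring of $A|_F$ is generated in degree one.

For a vector bundle $\mathcal V$ on $C$, let $\theta(\mathcal V)$ be the supremum of the rational numbers $\tau$ such that the twist of $\mathcal V$ by a $\mathbb Q$-divisor of degree $-\tau$ is nef. This number is superadditive in tensor products, and is multiplied by $p$ under $\mathrm{Fr}^*$. It does not decrease under generically surjective maps. For an extension it is at least the minimum of its values on the two terms.

Choose $n$ with $nK_X\sim f^*(nD)$ and $nD$ integral, and write $q-1=jn+i$ with $0\le i<n$. For a fixed large $q_1$ and all $q\geq q_1$, multiplication gives a generically surjective map
$$\mathcal E^{\otimes(q-q_1)}\otimes f_*\mathcal O_X(q_1A-iK_X)\otimes\mathcal O_C(-jnD)\longrightarrow\mathcal E_q.$$
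Hence $\theta(\mathcal E_q)\ge q\,(\theta(\mathcal E)-\deg D)-O(1)$.

The powers of the ideal of the diagonal define a filtration of $\mathrm{Fr}^{e*}\mathrm{Fr}^e_*\mathcal E_q$, with graded pieces $\mathcal E_q\otimes\omega_C^{\otimes l}$ for $0\le l<q$. Let $\mathcal V_q$ be the subbundle formed by the pieces with $l\ge a$. Since $g_C\ge1$, we have $\theta(\mathcal V_q)\ge\theta(\mathcal E_q)+a(2g_C-2)$.

The fibre of $\mathcal V_q$ at $s$ is $\mathfrak m_s^a\mathcal E_q/\mathfrak m_s^q\mathcal E_q$. By (5), the map $\mathcal V_q\to\mathrm{Fr}^{e*}\mathcal E$ induced by the trace is therefore surjective at $s$. We obtain
$$q\,\theta(\mathcal E)\ge q\,(\theta(\mathcal E)-\deg D)+\frac{q-1}6(2g_C-2)-O(1).$$
It remains to divide by $q$ and let $q\to\infty$. ∎

## 4. Effectivity of the Iitaka fibration

In this last section, $X$ is a variety as in Theorem A or Theorem B. In the second case $F$ denotes the torsor. In the first, $F$ is a minimal regular surface of Kodaira dimension $0$, so $K_F$ is torsion by abundance ([Ta20]).

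In both cases § 1.2 applies, with $b\mid12$. By Lemma 1.2.1 (i), the Iitaka volume of $X$ is $\deg D>0$. The bounds below are independent of the field $k$ of characteristic $p$, since every $X$ can be defined over a subfield of one fixed universal domain.

### 4.1. Numerical consequences

Consider the finite set
$$\Sigma=\{x\in C:N_x\ge12\},$$
and put $m_0=12!$. By Lemma 1.2.1 (ii), $m_0\beta_x\in\mathbb Z$ for $x\notin\Sigma$, and $\gamma_x\le1/12$ for $x\in\Sigma$.

**Proposition 4.1.1.** *(i) We have $6\deg D\ge2g_C-3+|\Sigma|/2$.*

*(ii) Given $V>0$, there is an integer $r>0$, depending only on $V$, $p$ and $\dim X$, such that $r\mu_x\in\mathbb Z$ for all $x$ whenever $\deg D\le V$.*

*Proof.* If $F$ is geometrically an abelian variety, then it is a torsor under one. Both assertions then follow from Corollary 2.4.2 and $\deg D>0$.

If $F$ is geometrically bielliptic, a $b$-th root of $\eta$ defines a cyclic cover $\widetilde F\to F$, and $\widetilde F$ is a torsor under an abelian surface. By (W2), $F$ and $\widetilde F$ have the same numbers $\mu_x$. Thus $\mu_x=\lambda_x+w_x$ as in the proof of Corollary 2.4.2, and that proof applies to $F$ without change.

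By Lemma 3.1.1, there remains the case of a surface with $\chi(\mathcal O_F)\in\{1,2\}$. Here (ii) is Proposition 3.2.1. Assertion (i) is trivial if $2g_C-2+|\Sigma|\le0$, and otherwise it follows from Proposition 3.3.1 when $|\Sigma|\le1$.

So assume that $|\Sigma|\geq2$ and $2g_C-2+|\Sigma|>0$. For each large prime $\ell$ there is a cyclic cover $C'\to C$ of degree $\ell$ branched exactly over $\Sigma$, and $g_{C'}\ge1$. Let $D'$ be the divisor attached to the regular surface $F_{k(C')}$.

At a point above $x\notin\Sigma$, the coefficient of $D'-K_{C'}$ is $\beta_x$. At the point above $x\in\Sigma$ it is at most $\ell\mu_x+1$, by (W2) and Lemma 1.2.1 (ii). The Hurwitz formula and Proposition 3.3.1 give
$$\ell\Big(\deg D+\sum_{x\in\Sigma}\gamma_x\Big)\ \ge\ \deg D'\ \ge\ \frac{\ell(2g_C-2)+(\ell-1)|\Sigma|}6.$$
Letting $\ell\to\infty$ and using $\gamma_x\le1/12$, we get $6\deg D\ge2g_C-2+|\Sigma|/2$. ∎

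### 4.2. Proof of Theorems A and B

Fix $V>0$, and consider the varieties with $\deg D\le V$. By Proposition 4.1.1 (i), $|\Sigma|$ is bounded. Take $r$ as in Proposition 4.1.1 (ii) and divisible by $m_0$. By Lemma 1.2.1 (iii),
$$r\deg D=n-\sum_{x\in\Sigma}\frac{u_x}{N_x},\qquad n\in\mathbb Z_{>0},\quad u_x\in\{0,\dots,r\}.$$
The numbers $-u/N$, with $0\le u\le r$ and $N\in\mathbb Z_{\geq1}\cup\{\infty\}$, satisfy the descending chain condition. So do sums of boundedly many of them. As $V$ is arbitrary, the Iitaka volumes satisfy the descending chain condition. In particular they are bounded below by some $\delta>0$.

Let $m$ be a multiple of $m_0$ with $m\ge12+7/\delta$. The divisor $mD$ is integral outside $\Sigma$. By Proposition 4.1.1 (i),
$$\deg\lfloor mD\rfloor\ \ge\ m\deg D-|\Sigma|\ \ge\ 12\deg D+7-|\Sigma|\ \ge\ 4g_C+1.$$
Hence $\lfloor mD\rfloor$ is very ample, and by Lemma 1.2.1 (i) the system $|mK_X|$ defines the Iitaka fibration. The same holds for every positive multiple of $m$. ∎
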